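\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bK}{\mathbb K}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}\newcommand{\bA}{\mathbb A}\newcommand{\bG}{\mathbb G}
\newcommand{\E}{\mathbf E}\newcommand{\Av}{\mathbb M}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cV}{\mathcal V}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}\newcommand{\fc}{\mathfrak c}
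\newcommand{\eps}{\varepsilon}
\newcommand{\HK}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Multiple recurrence along Laurent polynomials]{Multiple Recurrence along Laurent Polynomials over Fields of Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bK$ be a countable field of characteristic zero and let $p$ be a non-constant Laurent polynomial over $\bK$, such as $t+1/t$. We prove that every subset of $\bK$ of positive upper Banach density contains arbitrarily long arithmetic progressions whose common difference is a value of $p$. More generally, the polynomial Szemer\'edi theorem holds with its parameter restricted to the values of $p$. The case of two points is a theorem of Bj\"orklund and Fish. For the proof we show that weakly mixing extensions are weakly mixing of all orders along Laurent polynomials, and we classify the $\bQ^*$-invariant measures on graded adelic nilmanifolds.
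\end{abstract}
\maketitle

\section{Introduction}

\subsection{Recurrence beyond polynomials}
The polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL}, and its version over countable fields \cite{BLM}, depend on the fact that differencing lowers the degree of a polynomial. Differencing $1/t$ only creates new poles. This difficulty is familiar from finite fields, where Bourgain and Chang \cite{BC} and Hong and Lim \cite{HL} used algebraic geometry to count three-term progressions given by rational functions.

Over infinite fields, Bj\"orklund and Fish \cite{BF} found a substitute for differencing in the dynamics of the multiplicative group. They showed that if $E$ has positive upper Banach density and $p$ is a Laurent polynomial without constant term, then $E-E$ contains a value of $p$. Their argument passes through spectral measures, and thus concerns pairs of points. In this paper we treat configurations of any size.

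Throughout, $\bK$ is a countable field of characteristic zero and $d^*$ is the upper Banach density on $(\bK,+)$. The \textbf{degree} of a Laurent polynomial is its largest exponent, and its \textbf{positive part} is the sum of its terms with positive exponents.

\subsection{A Szemer\'edi theorem for Laurent polynomials}

\begin{theorem}\label{Thm_Sz}
Let $p\in\bK[t,t^{-1}]$ be non-constant, let $P_1,\dots,P_k\in\bK[u]$ vanish at $0$, and let $E\subset\bK$ satisfy $d^*(E)>0$. Then for infinitely many $t\in\bK^*$ there is $x\in\bK$ such that
\[
x,\ x+P_1(p(t)),\ \dots,\ x+P_k(p(t))\in E.
\]
In particular, $E$ contains arbitrarily long arithmetic progressions whose common difference is a non-zero value of $p$.
\end{theorem}

To our knowledge this is new already for three-term progressions in $\bQ$ with difference $t+1/t$. For this choice of $p$, compactness gives a statement about integers.

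\begin{corollary}\label{Cor_Z}
For all $k\ge1$ and $\delta>0$ there is an integer $M\ge 1$ such that every subset of $\bZ$ of upper Banach density at least $\delta$ contains a $(k+1)$-term arithmetic progression with difference $a+b$, for some integers $a,b$ with $ab=M^2$.
\end{corollary}

\begin{remark}
For two points, the result for $t+1/t$ follows from the recurrence of the hyperbola $\{(t,1/t)\}$ in $\bQ^2$, proved in \cite{BF}. This route is closed for three points. Colour $(x,y)\in\bQ^2$ by $\lfloor 2xy\rfloor$ modulo $8$. Along a progression with difference $(t,1/t)$ the function $xy$ has second difference $2$, so no such three-term progression is monochromatic.
\end{remark}

\subsection{Limits of multiple correlations}
A \textbf{system} is a standard probability space $(X,\mu)$ with a measure-preserving action $(T_u)_{u\in\bK}$. We write $T_uf=f\circ T_u$. Fix a \textbf{double F\o lner sequence} $(F_N)$, that is, a sequence of finite subsets of $\bK^*$ which is asymptotically invariant under both addition and multiplication \cite{BM}.

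\begin{theorem}\label{Thm_Limit}
Let $X$ be a system and let $f_0,\dots,f_k\in L^\infty(X)$.
\begin{itemize}
\item[$(i)$] If $p\in\bK[t,t^{-1}]$ has positive degree and $P_0,\dots,P_k\in\bK[u]$, then the following limits exist and agree:
\[
\lim_{N}\frac1{|F_N|}\sum_{t\in F_N}\int\prod_{j=0}^kT_{P_j(p(t))}f_j\,d\mu
=\lim_{N}\frac1{|F_N|}\sum_{u\in F_N}\int\prod_{j=0}^kT_{P_j(u)}f_j\,d\mu .
\]
\item[$(ii)$] If $X$ is ergodic and the positive parts of $p_1,\dots,p_k\in\bK[t,t^{-1}]$ are linearly independent over $\bK$, then
\[
\lim_{N}\frac1{|F_N|}\sum_{t\in F_N}\int f_0\prod_{j=1}^kT_{p_j(t)}f_j\,d\mu=\prod_{j=0}^k\int f_j\,d\mu .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The three results above are proved in Section \ref{Sec:Distal}. For ordinary polynomials, (ii) is due to Best and Ferr\'e Moragues \cite{BFM}, following Frantzikinakis and Kra \cite{FK}. Some condition on the degree is needed in Theorem \ref{Thm_Limit}, by \cite[Theorem 1.11]{BF}. We do not prove convergence in norm, and unlike \cite{BF} we do not treat positive characteristic.
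\end{remark}

\subsection{Weak mixing of all orders}
The main step is the following extension of Bergelson's theorem on weakly mixing systems \cite{Be}.

\begin{theorem}\label{Thm_WM}
Let $p_0,\dots,p_k\in\bK[t,t^{-1}]$ be such that $p_i-p_j$ has positive degree whenever $i\ne j$. If $X\to B$ is a weakly mixing extension of systems, then for all $f_0,\dots,f_k\in L^\infty(X)$,
\[
\lim_N\frac1{|F_N|}\sum_{t\in F_N}\Big\|\E\Big(\prod_jT_{p_j(t)}f_j\,\Big|\,B\Big)-\prod_jT_{p_j(t)}\E(f_j|B)\Big\|_2^2=0.
\]
\end{theorem}

The proof, completed in Section \ref{Sec:WM}, has three stages. First, a minimal counterexample is enlarged until it carries exact multiplicative relations, as in Ledrappier's example \cite{Led}. Here we adapt the method of OpenAI's solution of Rokhlin's multiple mixing problem \cite{OAI}. Square arrays of limit joinings, their saturation in the sense of Austin \cite{Au}, and the extraction of unimodular functions with constant product all appear there. We give full proofs of the relative versions that we need.

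The other two stages are specific to our problem. Squares only compare relations that belong to two independent parameters. We show that relations belonging to the dependent parameters $a(t+h)$ are also compatible, and generate a central extension of a lattice. Valuations on a twisted group algebra (Appendix \ref{App}) then turn these relations into a dependence among the iterates $T_{ct}$, $c\in\bK$, which is impossible in a weakly mixing extension.

\subsection{Measure classification on adelic nilmanifolds}
To treat the distal part of a system, we extend the measure classification of \cite{BF} over $\bQ$ from vector spaces to nilpotent groups. Let $\bA$ be the ring of adeles of $\bQ$. For a unipotent algebraic $\bQ$-group $G$, let $N_G=G(\bA)/G(\bQ)$. This space is compact, and we denote its Haar probability measure by $m_G$. We call $G$ \textbf{graded} if its Lie algebra has a grading $\fg=\bigoplus_{m\in\bZ}\fg_m$. Then $a\in\bQ^*$ acts on $G$ and on $N_G$, by $a^m$ on $\fg_m$. Put $G_0=\exp\fg_0$.

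\begin{theorem}\label{Thm_Nil}
If $G$ is graded, then every ergodic $\bQ^*$-invariant probability measure on $N_G$ has the form $g_0m_H$, where $H$ is a graded $\bQ$-subgroup and $g_0\in G_0(\bA)$.
\end{theorem}

\begin{remark}
The proof is in Section \ref{Sec:Nil}. It starts from the case where $G$ is abelian and $\fg_0=0$, which is \cite[Theorem 1.19]{BF} for the field $\bQ$. See also \cite{EL}.
\end{remark}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Limits along a mean and saturation}

\subsection{Means}
Let $\Av_t$ denote the limit of the averages over $t\in F_N$ along a non-principal ultrafilter. It is invariant under $t\mapsto at+h$ for $a\neq0$. The ultrafilter is arbitrary, so it suffices to compute such means. Finite sets have mean zero, and we give rational functions the value $0$ at their poles.

By \cite[Theorem 1.22]{BF}, for finitely many characters $\xi_m$ of $(\bK,+)$,
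\begin{equation}\label{Kloost}
\lim_N\frac1{|F_N|}\sum_{t\in F_N}\prod_m\xi_m(t^m)=0\quad\text{if $\xi_m\ne1$ for some $m>0$.}
\end{equation}
Let $\cI$ be the invariant $\sigma$-algebra of a system. The spectral theorem gives, for every Laurent polynomial $q$ of positive degree,
\begin{equation}\label{MET}
\Av_t\int f\cdot T_{q(t)}g\,d\mu=\int\E(f|\cI)\,\E(g|\cI)\,d\mu .
\end{equation}

\subsection{Weakly mixing extensions}
We identify factors with invariant $\sigma$-algebras, and we do not assume ergodicity. An extension $X\to B$ is \textbf{weakly mixing} if all invariant functions on $X\times_BX$ come from $B$. Equivalently, $\Av_u\|\E(fT_ug|B)\|_2=0$ for all bounded $f,g$ with $\E(g|B)=0$. We use the following standard facts \cite{Fu,Z,BLM}, \cite[Chapter 3]{KL}.
\begin{itemize}
\item[(W1)] Weak mixing is preserved by relatively independent products and by relatively independent changes of base.
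\item[(W2)] Each factor $D$ of a system $Z$ has a maximal distal extension $\widehat D$ in $Z$, and $Z\to\widehat D$ is weakly mixing. A factor which is a weakly mixing extension of $D$ is independent of $\widehat D$ over $D$.
\item[(W3)] Theorem \ref{Thm_WM} holds for $p_j(t)=c_jt$ with distinct $c_j\in\bK$.
\end{itemize}

\subsection{The limit space}
The uniformly bounded families $(f_t)_{t\in\bK}$ in $L^\infty(X)$ form a commutative $C^*$-algebra with the state $\Av_t\int f_t\,d\mu$. We regard them as random variables on its spectrum $X^\sharp$. In the same way, a family of measurable maps from $X$ to a compact metric space defines a random element of that space. For a factor $B$, let $B^\sharp$ be the $\sigma$-algebra generated by the families in $L^\infty(B)$. Directly from the definition,
\begin{equation}\label{CE}
\E\big((f_t)_t\,\big|\,B^\sharp\big)=\big(\E(f_t|B)\big)_t .
\end{equation}
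We take compact metric models in which the actions and the map $X\to B$ are continuous. For $w\in\bK(t)$, let $x_w$ be the random point of $X$ defined by the family $(T_{w(t)})_t$, and let $b_w$ be its image in $B$. Each $x_w$ has law $\mu$.

Fix $p_0,\dots,p_k$ as in Theorem \ref{Thm_WM}. We may assume that $p_0=0$. A \textbf{direction} is a pair $v=(a,h)$ of integers with $a\geq1$, and we put $v_j(t)=p_j(a(t+h))$. A \textbf{line} in direction $v$ is a tuple $(w+v_0,\dots,w+v_k)$ with $w\in\bK(t)$.

\subsection{Saturation}
A weakly mixing extension $Z\to D$ \textbf{enlarges} $X\to B$ if $X$ is a factor of $Z$, $B\subset D$, and $X$ is independent of $D$ over $B$. We call $X\to B$ \textbf{saturated} if
\begin{equation}\label{Sat}
\E\big(f(x_{w_i})\,\big|\,D^\sharp,(z_{w_j})_{j\ne i}\big)=\E\big(f(x_{w_i})\,\big|\,B^\sharp,(x_{w_j})_{j\ne i}\big)
\end{equation}
for every enlargement, every line $(w_j)$, every $i$ and every $f\in L^\infty(X)$.

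\begin{lemma}\label{Lemma_Sat}
Every weakly mixing extension has a saturated enlargement.
\end{lemma}
\begin{proof}
Enlargement is transitive. The inverse limit of a sequence of enlargements is weakly mixing and enlarges every term, since both properties can be tested on functions from a finite stage. The $L^2$-norm of the left side of \eqref{Sat} is at most $\|f\|_2$ and does not decrease under enlargement.

Construct a sequence of enlargements whose $n$th step brings one of these norms within $1/n$ of its supremum over all enlargements of the current term. Arrange that every line, every $i$, and every $f$ in a countable $L^2$-dense set from each stage is treated infinitely often. In the inverse limit none of the norms can be increased, and \eqref{Sat} follows from Pythagoras' theorem.
\end{proof}

\section{Squares and exact relations}

This section is purely probabilistic; compare \cite[Sections 3 and 4]{OAI}. Let $k\ge2$. Random elements take values in standard Borel spaces.

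\subsection{Relations}
Let $(y_0,\dots,y_k)$ be a tuple of which any $k$ members are independent. A \textbf{character} of $y_j$ is a non-constant unimodular function of $y_j$, taken up to a scalar. A \textbf{relation} is a tuple of characters $(\chi_j(y_j))_{j=0}^k$ with constant product. If unimodular functions of $y_0,\dots,y_k$ have constant product and one of them is constant, then all are constant, by independence. In particular, a relation is determined by any one of its members.

A unimodular function $f(y_0)$ \textbf{splits off} $y_j$, where $j\neq0$, if it is the product of a unimodular function of $y_j$ and a function of $(y_l)_{l\ne0,j}$.

\begin{lemma}\label{Lemma_Split}
If $f$ splits off $y_j$ and $f'$ splits off $y_l$, then $f$ and $f'$ are orthogonal or proportional.
\end{lemma}
\begin{proof}
We may assume that $j,l\in\{1,2\}$. After conditioning on $y_3,\dots,y_k$, the elements $y_0,y_1,y_2$ keep their laws and are pairwise independent, and $(f\bar f')(y_0)=g(y_1)g'(y_2)$ for some $g,g'$. If this function has non-zero mean, then so do $g$ and $g'$. Taking the conditional expectation given $y_1$ shows that $g$ is constant, and likewise $g'$ is constant.
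\end{proof}

Let $N_j$ be the positive contraction $f\mapsto\E(\E(f|(y_l)_{l\ne j})|y_j)$ on $L^2(y_j)$, and let $P_j$ be the projection onto its fixed space. This space is $L^2(\cD_j)$, where $\cD_j$ consists of the events of $y_j$ that are determined by the other $y_l$. The tuple is \textbf{exact} if $N_j=P_j$ for all $j$. In that case $\E\prod f_j(y_j)=\E\prod P_jf_j(y_j)$, so each $\cD_j$ is contained in the join of the other $\cD_l$.

\subsection{Squares}
\begin{definition}
An array $(x_{ij})_{0\le i,j\le k}$ is a \textbf{square} if:
\begin{itemize}
\item[(S1)] any $k$ rows are independent, and any $k$ columns are independent;
\item[(S2)] a row and a union of columns are conditionally independent given their intersection;
\item[(S3)] for $j\ne l$, given the rest of column $j$, the entry $x_{ij}$ is conditionally independent of the family of all entries other than $x_{ij}$ and $x_{il}$.
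\end{itemize}
\end{definition}
For a function $f$ of one entry, let $Vf$ and $Hf$ be its conditional expectations given the rest of its column and the rest of its row, respectively. Applying (S3) to one factor at a time gives
\begin{equation}\label{Prod}
\E\Big(\prod_{j\ne l}f_j(x_{ij})\,\Big|\,\text{the rows other than }i\Big)=\prod_{j\ne l}Vf_j .
\end{equation}

\begin{lemma}[Transport]\label{Lemma_Transport}
Suppose that a character of one entry of a square belongs to a relation in its row and to a relation in its column. Then these relations extend to an array of characters $\chi_{ij}(x_{ij})$ in which every row and every column is a relation.
\end{lemma}
\begin{proof}
We may take the entry to be $x_{00}$, and write $F=\bar\chi_{00}=\prod_{j\ge1}\chi_{0j}=\prod_{i\ge1}\chi_{i0}$. Since $F$ is determined by rows $1,\dots,k$, \eqref{Prod} gives $F=\prod_{j\ge1}V\chi_{0j}$. Hence $|V\chi_{0j}|=1$, so $\chi_{0j}=V\chi_{0j}$, and $F$ is a function of the $k^2$ independent entries with $i,j\ge1$. Rows $1,\dots,k$ are independent, so conditioning on these entries gives $F=\prod_{i\ge1}H\chi_{i0}$, and $\chi_{i0}=H\chi_{i0}$. Thus $F$ factors both over the rows and over the columns of this block. It is therefore a product of unimodular functions $\bar\chi_{ij}(x_{ij})$ raised to the power $-1$ or $1$ as we choose; we normalize so that $F=\prod_{i,j\geq1}\bar\chi_{ij}$. Comparing the factorizations shows that all rows and columns have constant product.
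\end{proof}

\begin{lemma}\label{Lemma_Op}
Let $y_0,\dots,y_k$ be a row of a square, and let $N_j,P_j$ be the operators on $L^2(y_j)$ defined by column $j$. Then, as maps from $L^2(y_0)$ to $\bigotimes_{j\ge1}L^2(y_j)$,
\[
HN_0=HN_0^2=HP_0=(P_1\otimes\dots\otimes P_k)H .
\]
The same holds with any other index in place of $0$.
\end{lemma}
\begin{proof}
Let $\tau(f_0,\dots,f_k)=\E\prod f_j(y_j)$, a bounded multilinear form on the $L^2$-spaces. Write $\tau N_j$ for $\tau$ with $N_j$ applied to the $j$th argument. By \eqref{Prod},
\[
\E\Big(Vf_l\prod_{j\ne l}f_j\Big)=\E\Big(\prod_{j}Vf_j\Big)=\E\Big(f_l\prod_{j\ne l}Vf_j\Big).
\]
Condition the two outer expressions on the row. By (S2) and the independence of $k$ columns, we get $\tau N_l=\tau\prod_{j\ne l}N_j$ for every $l$. The identities for $0$ and for $l\neq 0$ combine to give
\[
\tau N_0=\tau N_0\prod_{j\ne0,l}N_j^2 .
\]
Iterate this and use that $N_j^n\to P_j$ strongly. Since $k\ge2$, we obtain $\tau N_0=\tau N_0P_j$ for every $j\ge1$. Therefore
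\[
\tau N_0=\tau N_0P_1\cdots P_k=\tau N_1P_1\cdots N_kP_k=\tau P_1\cdots P_k .
\]
It follows that $\tau N_0^2=\tau N_0P_1\cdots P_k=\tau N_0$, and then that $\tau P_0=\tau N_0$.
\end{proof}

\begin{lemma}\label{Lemma_Exist}
Suppose that all columns of a square are exact, and that some non-trivial event of $x_{00}$ is determined both by the rest of row $0$ and by the rest of column $0$. Then some character of $x_{00}$ belongs to a relation in column $0$ and splits off $x_{01}$ in row $0$.
\end{lemma}
\begin{proof}
Let $\cD_{ij}$ be the $\sigma$-algebra of events of $x_{ij}$ determined by the rest of its column. Let $\cE_i\subset\cD_{i0}$ consist of those events which are also determined by the rest of row $i$. Lemma \ref{Lemma_Op} gives $\cE_i\subset\bigvee_{j\ge1}\cD_{ij}$. Thus a function $f\in L^2(\cE_i)$ is determined by the entries outside row $i$ and column $0$. By exactness it also lies in $\bigotimes_{i'\ne i}L^2(\cD_{i'0})$. The rows $i'\ne i$ are independent, so $f$ is fixed by $H^*H$ in each tensor factor. Hence $\cE_i\subset\bigvee_{i'\ne i}\cE_{i'}$.

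Let $\alpha_i,\beta_i,\gamma_i$ be random elements generating $\cD_{i1}$, $\bigvee_{j\ge2}\cD_{ij}$ and $\cE_i$. In each of the tuples $\alpha,\beta,\gamma$, any $k$ members are independent and determine the remaining one. The three tuples are pairwise independent by (S1), and $\gamma_i$ is a function of $(\alpha_i,\beta_i)$.

Given a value $y$ of $(\alpha_2,\dots,\alpha_k)$, the rule $f(\alpha_0)=(L_yf)(\alpha_1)$ defines a unitary map $L_y$ from $L^2(\alpha_0)$ to $L^2(\alpha_1)$. Define $L_z$ for $\beta$ and $L_\eta$ for $\gamma$ in the same way. Then $\eta=\eta(y,z)$, and $L_\eta$ is the restriction of $L_y\otimes L_z$. So on $L^2(\gamma_0)$,
\begin{equation}\label{Goursat}
L_{\eta(y,z)}^{-1}L_{\eta(y',z)}=L_y^{-1}L_{y'}\otimes1,\qquad
L_{\eta(y,z)}^{-1}L_{\eta(y,z')}=1\otimes L_z^{-1}L_{z'} .
\end{equation}
Since $\eta$ is independent of $y$ and of $z$, each left side involves two independent samples of $\eta$. The right sides commute. Hence almost any two of the operators $L_\eta^{-1}L_{\eta'}$ commute.

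For bounded $\varphi$, the operator $\int\varphi(\eta)L_\eta\,d\eta$ has the bounded kernel $\E(\varphi(\eta)|\gamma_0,\gamma_1)$. The operators $\iint\varphi(\eta)\varphi'(\eta')L_\eta^{-1}L_{\eta'}$ are therefore compact. They commute and their family is closed under adjoints, so $L^2(\cE_0)$ has an orthonormal basis of joint eigenvectors. Each basis vector $f$ is an eigenvector of almost every $L_\eta^{-1}L_{\eta'}$, which gives $f(\gamma_0)=g(\gamma_1)\theta(\gamma_2,\dots,\gamma_k)$ with $|\theta|=1$. As $\gamma_0$ and $\gamma_1$ are independent, $|f|$ is constant, and $f$ splits off $x_{10}$.

The same construction applies with any $i\ge1$ in place of $1$, and by Lemma \ref{Lemma_Split} it gives the same basis up to scalars. A non-constant basis vector $f$ thus splits off every $x_{i0}$, and so belongs to a relation in column $0$.

Finally, \eqref{Goursat} shows that $f\in W\otimes L^2(\beta_0)$, where $W$ is a joint eigenspace of the operators $L_y^{-1}L_{y'}$. As above, every element of $W$ has constant modulus, which forces $\dim W=1$. Hence $f$ splits off $x_{01}$.
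\end{proof}

\section{Weak mixing of all orders: Proof of Theorem \ref{Thm_WM}}\label{Sec:WM}

\begin{definition}\label{Def_Real}
Let $\cV$ be a finite set of directions, and let $\cL<\bK(t)$ be the additive group generated by the $v_j$ with $v\in\cV$. A \textbf{realization} of $\cV$ consists of a finitely generated group $\Pi$, a surjective homomorphism $\pi:\Pi\to\cL$ with central kernel, elements $g_{v,j}\in\pi^{-1}(v_j)$, and a nowhere vanishing map $m$ from $\Pi$ to an abelian group, such that
\[
\sum_{j=0}^km(gg_{v,j})=0\quad\text{for all $g\in\Pi$ and $v\in\cV$.}
\]
A set $S\subset\cL$ is \textbf{free} if the subgroups $\langle m(\pi^{-1}(w))\rangle$, $w\in S$, form a direct sum. We also require that any $k$ points of a line in $\cL$ with direction in $\cV$ form a free set.
\end{definition}

\begin{lemma}\label{Lemma_Key}
Let $k\ge2$. Suppose that Theorem \ref{Thm_WM} fails for $p_0,\dots,p_k$ but holds for all smaller families. Then there is $\eps>0$ such that, for every $L\ge1$, some $\cV\subset\{1,\dots,L\}^2$ with $|\cV|\ge\eps L^2$ has a realization in which $\cL\cap\bK t$ is free.
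\end{lemma}

\subsection{Proof of Theorem \ref{Thm_WM} assuming Lemma \ref{Lemma_Key}}
The case $k=1$ is \eqref{MET} on $X\times_BX$. Take a counterexample with $k$ minimal, and apply the lemma with $L$ large. The group $\cL_1=\cL\cap\bK t$ is a direct summand of $\cL$. By Theorem \ref{Thm_Elim}, there is a homomorphism $\theta:\cL\to\bR$ which is injective on $\cL_1$, such that every $v\in\cV$ has $\theta(v_i)=\theta(v_j)$ for some $i\ne j$. Extend $\theta$ linearly over $\bQ$.

One pair $i,j$ occurs for at least $\eps L^2/(k+1)^2$ directions. Let $q=p_i-p_j$ have $r$ terms and leading term $ct^n$, where $n\ge1$. If $L$ is large, there are $n+1$ values of $h$ for each of which $\theta(q(a(t+h)))=0$ for $r$ positive integers $a$. Generalized Vandermonde determinants at distinct positive numbers do not vanish, so $\theta(c(t+h)^n)=0$ for these $h$. These $n+1$ polynomials span $ct$ over $\bQ$. Thus $\theta$ kills a non-zero element of $\cL_1$, a contradiction. \qed

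\subsection{Construction of squares}
The rest of the section proves Lemma \ref{Lemma_Key}. By Lemma \ref{Lemma_Sat} we may assume that the counterexample $X\to B$ is saturated. Let $(\mu_b)$ be the disintegration of $\mu$ over $B$, and let $e=e(b)$ be the ergodic component of $b$, viewed as a measure on $B$. Define
\[
\Theta_t(b)=\text{law of $(T_{w(t)}x)_{w\in\bK(t)}$ for $x\sim\mu_b$},\qquad
\Lambda_t(e)=\text{law of $\Theta_t(b)$ for $b\sim e$}.
\]
These families define random elements $\Theta$ and $\Lambda$ on $X^\sharp$. By \eqref{CE}, $\Theta$ is the conditional law of $(x_w)$ given $B^\sharp$. Its marginal at $w$ is $\mu_{b_w}$, so it determines $b_w$. If $\Theta_w$ is the law of $(x_{w+u})_u$ under $\Theta$, then $(\Lambda,\Theta_w)$ has the same distribution as $(\Lambda,\Theta)$. By the invariance of the mean, the restrictions of $\Theta$ to all lines have the same distribution. Almost surely, any $k$ points of a line are independent under $\Theta$, and so are all the points of $\bK t$, by (W3). With positive probability, the $k+1$ points of a given line are not independent.

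Let $Z$ be the system given by the joint law of $(\Lambda,\Theta,(x_w))$, where $\bK$ acts diagonally on $(x_w)$, by push-forward on $\Theta$, and trivially on $\Lambda$. Let $C$ be the maximal distal extension of $\sigma(\Lambda,\Theta)$ in $Z$. By (W1) and (W2),
\begin{equation}\label{Cind}
\text{given $C$, any $k$ of the $x_w$ on a line are independent, with laws $\mu_{b_w}$.}
\end{equation}

Now form $Z^\sharp$, with a new parameter $s$. We regard $Z$ as the constant families. The families $(T_{u(s)}x_w)_s$ define an array $(x_{u,w})$, with rows indexed by $u$ and columns by $w$. Let $\Xi$ be its conditional law given $C^\sharp$. Under $\Xi$, row $0$ has the conditional law of $(x_w)$ given $C$, and column $w$ has the law $\Theta'_w=(\Theta_s(b_w))_s$. Put $\Lambda'=(\Lambda_s(e))_s$. Then $(\Lambda',\Theta'_w)$ is distributed as $(\Lambda,\Theta)$, and by \eqref{CE} it is independent of $Z$ given $b_w$.

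\begin{lemma}\label{Lemma_Square}
Almost surely, for any two lines $(u_i)$ and $(w_j)$, the array $(x_{u_i,w_j})$ is a square under $\Xi$.
\end{lemma}
\begin{proof}
The independence of $k$ columns follows from \eqref{Cind} and \eqref{CE}. The independence of $k$ rows is Theorem \ref{Thm_WM} for a smaller family, applied to $Z\to C$.

For (S2), let $W$ be the factor of $Z$ generated by $C$ and some of the $x_{w_j}$. Then $W^\sharp$ contains $C^\sharp$ and the corresponding columns. Now use \eqref{CE} and the identity $\E(T_{u(s)}F|W)=T_{u(s)}\E(F|W)$.

For (S3), let $D$ be generated by $C$ and the $x_{w_n}$ with $n\ne j,l$. By \eqref{Cind}, (W1) and (W2), the map $x_{w_j}$ makes $Z\to\widehat D$ an enlargement of $X\to B$. Apply \eqref{Sat} to the line $(u_i)$. The conditioning on its left side includes $C^\sharp$, all rows other than $i$, and all columns other than $j$ and $l$.
\end{proof}

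\subsection{Existence of relations}
Consider pairs $(w,\chi)$, where $\chi$ is a character of $x_w$ under $\Theta$. The \textbf{move} $(v,i,j)$ is defined at $(w,\chi)$ if $\chi$ belongs to a relation on the line in direction $v$ whose $i$th point is $w$. It then sends $(w,\chi)$ to the $j$th point of this line and the $j$th member of this relation. Moves are defined in the same way for each $\Theta'_w$.

Let $\fc_b$ be the set of characters $\chi\in L^2(\mu_b)$ such that, given $b_0=b$, some move is defined at $(0,\chi)$ with positive probability. For a fixed move and a fixed $\Theta$, the characters at which the move is defined are orthogonal, by Lemma \ref{Lemma_Split}. Taking expectations in Bessel's inequality shows that $\fc_b$ is countable. The spaces $L^2(\mu_b)$ form a Borel bundle and being a relation is a Borel condition. By the Lusin--Novikov theorem, the sets $\fc_b$ are thus enumerated by countably many partial Borel sections.

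\begin{lemma}\label{Lemma_c}
There is a Borel section $\chi_b\in\fc_b$ such that, with positive probability, $\chi_{b_0}$ belongs to a relation of $\Theta$ on the line $(p_0,\dots,p_k)$.
\end{lemma}
\begin{proof}
We use twice the following remark. If a pair of independent, identically distributed elements of a Polish space lies almost surely in a closed set, then so does the diagonal over the support of their law. We apply it, for fixed $b=b_0$, to contractions of $L^2(\mu_b)$ in the strong topology.

Take the square formed by the line $(p_j-p_i)_j$ in both directions. Let $N$ and $N'$ be the operators at the point $0$ of this line defined by $\Theta$ and by $\Theta'_0$. Given $b$, they are independent and identically distributed. By Lemma \ref{Lemma_Op}, the range of $N'-N'^2$ is orthogonal under $\Xi$ to all functions of the rest of the row $u=0$. Fixing $\Theta'_0$ and averaging over $C$ given $\Theta$, we get the same orthogonality under $\Theta$. Thus $N(N'-N'^2)=0$. The remark gives $N(N-N^2)=0$, so $N$ is a projection. Hence almost surely every line is exact, under $\Theta$ and under each $\Theta'_w$.

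Now let $i=0$, and restrict to functions of mean zero. The projection $N$ is non-zero with positive probability, because the line is not always independent. By the remark, $NN'\ne0$ with positive probability. Let $Q\ge N$ be the projection onto the functions determined under $\Xi$ by the rest of row $0$. By Lemma \ref{Lemma_Op}, $H^*H$ commutes with $N'$, and hence so does $Q$. So with positive probability the ranges of $Q$ and $N'$ meet non-trivially, and Lemma \ref{Lemma_Exist} applies.

The characters that split off $x_{01}$ in row $0$ form a countable set determined by $Z$. Since $\Theta'_0$ is independent of $Z$ given $b$, for a set of $b$ of positive measure one of them belongs to a relation of $\Theta'_0$ on our line with positive probability.
\end{proof}

\subsection{From independent to dependent parameters}
The next lemma converts a statement about the independent parameter $s$ into one about $t$ itself.

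\begin{lemma}\label{Lemma_Transfer}
Let $w\ne w'$ lie on a line, let $S,S'$ be Borel sets of laws, and let $\Omega$ be an event in $Z$. If $1_S(\Theta'_w)=1_{S'}(\Theta'_{w'})$ almost surely on $\Omega$, then $1_S(\Theta_w)=1_{S'}(\Theta_{w'})$ almost surely on $\Omega$.
\end{lemma}
\begin{proof}
Write $b=b_w$ and $b'=b_{w'}$. By \eqref{MET}, the pair $(b,b')$ has law $e\otimes e$ given $e$. Hence $(\Theta_s(b),\Theta_s(b'))$ has law $\Lambda_s(e)\otimes\Lambda_s(e)$ given $e$. Testing against continuous functions, we see that $(\Theta'_w,\Theta'_{w'})$ has law $\Lambda'\otimes\Lambda'$ given $\Lambda'$. By \eqref{CE}, the triple $(\Lambda',\Theta'_w,\Theta'_{w'})$ is independent of $Z$ given $(b,b')$.

It follows that, given $Z$ and $\Lambda'$, the two indicators in the hypothesis are independent. Their means are $\rho_S(\Lambda',b)$ and $\rho_{S'}(\Lambda',b')$, where $\rho_S(\Lambda,b_0)=\E(1_S(\Theta)|\Lambda,b_0)$. Let $\sigma_e$ be the law of $\Lambda$ given $e$. By \eqref{CE}, it is also the law of $\Lambda$ given $b$, of $\Lambda$ given $b'$, and of $\Lambda'$ given $Z$. Independent variables that agree are constant. So almost surely on $\Omega$,
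\begin{equation}\label{Profile}
\rho_S(\cdot,b)=\rho_{S'}(\cdot,b')\in\{0,1\}\quad\text{$\sigma_e$-almost everywhere.}
\end{equation}

We wish to evaluate \eqref{Profile} at $\Lambda$, which need not be independent of the pair $(b,b')$ given $e$. Fix a refining sequence of finite partitions that generates the Borel sets of the space of values of $\Lambda$. Replace $\rho_S(\Lambda,b)$ by the upper limit of the $\sigma_e$-averages of $\rho_S(\cdot,b)$ over the cells containing $\Lambda$, and do the same for $S'$. By martingale convergence, these are versions of the same conditional expectations. For these versions, the equality in \eqref{Profile} holds everywhere. Thus $\rho_S(\Lambda,b)=\rho_{S'}(\Lambda,b')$ almost surely on $\Omega$. Finally, $1_S(\Theta_w)=\rho_S(\Lambda,b)$ almost surely on the event that $\rho_S(\cdot,b)$ is $\sigma_e$-almost everywhere $\{0,1\}$-valued, and likewise for $S'$.
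\end{proof}

We let words in the moves act on the right, as partial maps. A word is \textbf{closed} if its total displacement in $\bK(t)$ is zero.

\begin{lemma}\label{Lemma_Central}
The following holds for almost every $\Theta$. Let $(o_j)=((w_j,\chi_j))$ be a relation on a line, with $\chi_j\in\fc_{b_{w_j}}$ for some $j$. Then this inclusion holds for all $j$, and the same moves are defined at all the $o_j$. If $(\tilde o_j)$ is another such relation on the same line and $\kappa$ is a closed word with $o_0\kappa=\tilde o_0$, then $o_j\kappa=\tilde o_j$ for all $j$.
\end{lemma}
\begin{proof}
There are countably many relations to consider, and almost surely each is also a relation in row $0$ under $\Xi$. Suppose that a move of $\Theta'_{w_j}$ is defined at $\chi_j$ for one $j$. By Lemmas \ref{Lemma_Square} and \ref{Lemma_Transport}, it is then defined for all $j$, and the images form a relation in another row. Since $\Theta'_{w_j}$ is independent of $Z$ given $b_{w_j}$, the first assertion follows.

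Repeating this step carries the relation along any word $\kappa$ which is defined in one of the columns. If $\kappa$ is closed, we end with a relation in row $0$, and this relation is determined by any of its members. So the statement ``$\kappa$ sends $\chi_j$ to $\tilde\chi_j$ under $\Theta'_{w_j}$'' holds for all $j$ or for none.

Represent the characters by the Borel sections of $\fc_b$, and let $\Omega$ be the event that the chosen sections form relations of $\Theta$. Each of the two statements, that a given move is defined at $\chi_j$ and that $\kappa$ sends $\chi_j$ to $\tilde\chi_j$, then defines a Borel set of laws. Lemma \ref{Lemma_Transfer} allows us to replace $\Theta'_{w_j}$ by $\Theta_{w_j}$.
\end{proof}

\subsection{Proof of Lemma \ref{Lemma_Key}}
Let $\eps$ be the probability in Lemma \ref{Lemma_c}, and put $o=(0,\chi_{b_0})$. By the invariance of the mean, for every direction $v$ the moves $g_{v,j}=(v,0,j)$ are defined at $o$ with probability $\eps$. We can therefore fix a law $\Theta$, having all the almost sure properties above, for which they are defined at $o$ for a set $\cV\subset\{1,\dots,L\}^2$ of at least $\eps L^2$ directions.

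Let $O$ be the set of pairs reached from $o$ by moves with directions in $\cV$. By Lemma \ref{Lemma_Central}, the same moves are defined at all points of $O$. They include $g_{v,j}$ and its inverse $(v,j,0)$, so the $g_{v,j}$ are permutations of $O$. Let $\Pi$ be the group they generate, and let $\pi:\Pi\to\cL$ be the displacement. For $\kappa\in\ker\pi$ and $o'\in O$, Lemma \ref{Lemma_Central} applied to the relations $(o'g_{v,j})_j$ and $(o'\kappa g_{v,j})_j$ gives $o'g_{v,j}\kappa=o'\kappa g_{v,j}$. Hence $\ker\pi$ is central.

If $og=(w,\chi)$, let $m(g)$ be the class of $\chi(x_w)$ in the group of unimodular functions under $\Theta$, modulo scalars. Points that are independent under $\Theta$ form a free set. So this is a realization in which $\cL\cap\bK t$ is free. \qed

\section{Adelic nilmanifolds: Proof of Theorem \ref{Thm_Nil}}\label{Sec:Nil}

Let $\psi$ be the standard character of $\bA/\bQ$. Every character of this group has the form $z\mapsto\psi(qz)$ with $q\in\bQ$.

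\subsection{A Mautner argument}
Let $G^\dagger$ be the subgroup generated by the $\exp\fg_m$ with $m\ne0$. It is normal, and $G=G_0G^\dagger$.

\begin{lemma}\label{Lemma_Mautner}
If $G=G^\dagger$ and $F\in L^2(m_G)$, then $F\circ a\to\int F\,dm_G$ weakly as $a\in\bQ^*$ tends to infinity in $\bR$.
\end{lemma}
\begin{proof}
Let $U$ be a weak limit of the operators $F\mapsto F\circ a$. The range of $U$ is fixed by the real subgroups of negative weight, which $a$ contracts. The range of $U^*$ is fixed by those of positive weight. Since $\bQ^*$ is abelian, $U$ is normal, and the two ranges have the same closure. They are thus fixed by $G(\bR)$, which acts ergodically because $G(\bR)G(\bQ)$ is dense in $G(\bA)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_Nil}}
Let $\nu$ be ergodic. We argue by induction on $\dim G$, so we may assume that no $G_0(\bA)$-translate of $\nu$ is carried by $N_H$ for a proper graded subgroup $H$. The action on $N_{G/G^\dagger}$ is trivial, so $G=G^\dagger$. The abelian case is now \cite[Theorem 1.19]{BF}.

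If $G$ is not abelian, the last non-zero term of its lower central series contains a bracket $[Y,Y']\ne0$ of homogeneous elements, with $Y$ of weight $m\ne0$. This bracket spans a central subgroup $G_c$, of weight $n$ say. Reversing the grading if necessary, assume that $n\ge0$. By induction, $\nu$ projects to the Haar measure of $N_{G/G_c}$. Let $\nu_y$ be its conditional measures on the fibres, which are free orbits of $\bA/\bQ$. We show that $\nu=m_G$.

If $n=0$, the central translates of $\nu$ are invariant measures with average $m_G$. This measure is ergodic by Lemma \ref{Lemma_Mautner}, so $\nu=m_G$.

Let $n>0$. For $x$ in the fibre over $y$, put
\[
\Phi_q(x)=\int\psi(q(x-x'))\,d\nu_y(x'),\qquad\text{so that}\quad\Phi_1(a\cdot x)=\Phi_{a^n}(x).
\]
For two conditionally independent samples $x,x'$ from $\nu_y$, the law of $x-x'$ is invariant under multiplication by all $a^n$. By the abelian case it is a combination of $\delta_0$, with some weight $\alpha$, and of Haar measure. Thus $\|\Phi_q\|_{L^2(m_G)}^2=\alpha$ for all $q\ne0$, and we are done if $\alpha=0$.

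Suppose that $\alpha>0$. Then the $\nu_y$ have atoms, and by ergodicity they are purely atomic. For $a\in\bQ_2^*$, view $\exp(a^mY)$ as an element of $G(\bQ_2)$, and put
\[
F_a(x)=\Phi_1(\exp(a^mY)x)\overline{\Phi_1(x)},\qquad\varphi(a)=\int F_a\,dm_G .
\]
The map $a\mapsto F_a$ is continuous into $L^2$. We have $\varphi(a)\to\alpha$ as $|a^m|_2\to0$. Moreover, $Y$ and $Y'$ generate a Heisenberg group whose centre acts on $\Phi_1$ by a non-trivial character. By the Stone--von Neumann theorem, $\varphi(a)\to0$ as $|a^m|_2\to\infty$.

Since the fibre measures are atomic, for almost every $x$ there are $z_i\in\bA/\bQ$ and $c_i>0$, with $\sum c_i=1$, such that
\begin{equation}\label{Atoms}
F_a(a\cdot x)=\Phi_{a^n}(\exp(Y)x)\overline{\Phi_{a^n}(x)}=\sum_ic_i\psi(a^nz_i)\quad\text{for all }a\in\bQ^*.
\end{equation}
Let $r_x(a)$ be the part of the last sum with $z_i\in\bQ_2$. It extends continuously to $a\in\bQ_2$.

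Fix $a_0\in\bQ^*$, and average \eqref{Atoms} over $a\in a_0+2^M\bZ_{(2)}$ along an additive F\o lner sequence. The annihilator in $\bA/\bQ$ of a non-zero ideal of $\bZ_{(2)}$ lies in $\bQ_2$. So by Weyl differencing, the terms with $z_i\notin\bQ_2$ average to zero. The right side therefore tends to the mean of $r_x$ over $a_0+2^M\bZ_2$. Most $a$ in the F\o lner sets are large in $\bR$. By Lemma \ref{Lemma_Mautner}, the limit of the left side is thus within $\sup_{a\in a_0+2^M\bZ_2}\|F_a-F_{a_0}\|_2$ of the constant $\varphi(a_0)$. Letting $M\to\infty$ and using continuity, we conclude that $r_x=\varphi$ on $\bQ_2^*$ for almost every $x$.

In particular, the sum $r_x$ is not empty, so it has a positive limit as $a\to0$. The mean of $\psi(a^nz)$ over large balls tends to zero for $z\in\bQ_2^*$, by the Riemann--Lebesgue lemma. So the mean of $|r_x|^2$ over large balls also has a positive limit. Hence $\varphi$ tends to zero neither at $0$ nor at infinity, a contradiction. \qed

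\subsection{Equidistribution of Laurent orbits}
A map $g:\bK\to G(\bA)$ is \textbf{polynomial} if $\log g(u)$ is a finite sum of terms $\tilde\beta(u,\dots,u)$ with $\tilde\beta$ multilinear over $\bQ$. For a finite-dimensional $\bQ$-space $W$ and $d\ge1$, consider the polynomial maps $W\to G$ whose logarithm has its part of degree $j\geq1$ in the $\lceil j/d\rceil$th term of the lower central series. They form a unipotent $\bQ$-group $\bG_W$. We always take $d$ large enough for the maps at hand.

\begin{lemma}\label{Lemma_Weyl}
Let $\beta:\bK\to\bA/\bQ$ be a non-zero homogeneous polynomial map of degree $r\ge1$, let $c\in\bK^*$ and let $n\ge1$. Then $\beta(ct^n)$ is equidistributed in $\bA/\bQ$ with respect to $\Av_t$.
\end{lemma}
\begin{proof}
We may absorb $c$ into $\beta$. Let $\tilde\beta$ be the symmetric multilinear form of $\beta$. Suppose that $\beta(t^n)$ vanishes identically. Substitute $t=\prod_{i\le l}(1+\eps_iu_i)$ with $\eps_i\in\bQ$ and $l\le r$. The coefficient of $\eps_1\cdots\eps_l$ is a non-zero multiple of $\tilde\beta(u_1,\dots,u_l,1,\dots,1)$, plus terms with more arguments equal to $1$. Induction on $l$ gives $\tilde\beta=0$, a contradiction.

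So $\beta(t^n)$ has a non-zero multilinear form $\gamma$ in $nr$ variables. Differencing $\psi(q\beta(t^n))$, where $q\neq0$, along $h_1,\dots,h_{nr-1}$ leaves a constant multiple of a character of $\bK$. This character is non-trivial unless $\gamma(h_1,\dots,h_{nr-1},\cdot)=0$. Such tuples have iterated mean zero, because proper $\bQ$-subspaces of $\bK$ have mean zero. Van der Corput's inequality completes the proof.
\end{proof}

\begin{theorem}\label{Thm_Equi}
For every polynomial map $g:\bK\to G(\bA)$ there is a measure on $N_G$ with respect to which $g(p(t))G(\bQ)$ is equidistributed along $(F_N)$, for all Laurent polynomials $p$ of positive degree.
\end{theorem}
\begin{proof}
After a translation, $g(0)=1$. Suppose that $\ell\circ g$ is $\bQ$-valued for some non-zero $\bQ$-homomorphism $\ell$ from $G$ to the additive group. Choose $Y\in\fg$ with $\ell(\exp Y)=1$. Then $g(u)\exp(-\ell(g(u))Y)$ lies in $\ker\ell$ and defines the same orbit, and we conclude by induction on $\dim G$. We assume that there is no such $\ell$, and show that the limit is $m_G$.

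Write $p=\sum_{m\in S}c_mt^m$, with degree $n$, and let $W=\bQ^S$. Grade $\bG=\bG_W$ by giving the coordinate $z_m$ weight $m$. Let $y_t\in N_\bG$ be the class of $z\mapsto g(\sum_mz_mc_mt^m)$. Then $y_{at}=a\cdot y_t$ for $a\in\bQ^*$, so the distribution $\nu$ of $y_t$ under $\Av_t$ is $\bQ^*$-invariant. Evaluation at $(1,\dots,1)$ is a homomorphism $\mathrm{ev}:\bG\to G$ which sends $y_t$ to $g(p(t))G(\bQ)$. By Theorem \ref{Thm_Nil}, it suffices to show that $\mathrm{ev}(H)=G$ for almost every ergodic component $g_0m_H$ of $\nu$.

If $\mathrm{ev}(H)\ne G$, then one of the countably many $\ell\ne0$ vanishes on $\mathrm{ev}(H)$. Let $\beta$ be the homogeneous part of $\ell\circ g$ of highest degree $r$ which is not $\bQ$-valued. Let $\ell'$ be the component of $\ell\circ\mathrm{ev}$ of weight $nr>0$. It vanishes on $H$, which is graded, and on $g_0$. So the component is carried by the set where $\ell'=0$ in $\bA/\bQ$. But $\ell'(y_t)=\beta(c_nt^n)$ modulo $\bQ$, and so this set is $\nu$-null by Lemma \ref{Lemma_Weyl}.
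\end{proof}

\section{Distal systems: Proofs of Theorem \ref{Thm_Limit} and Theorem \ref{Thm_Sz}}\label{Sec:Distal}

\subsection{Host--Kra factors}
On an ergodic system, the Host--Kra seminorms \cite{HK,CS} are defined by $\HK f_1=|\int f|$ and $\HK f_{s+1}^{2^{s+1}}=\Av_h\HK{\bar fT_hf}_s^{2^s}$. There is a distal factor $\cZ_s$ such that $\HK f_{s+1}=0$ if and only if $\E(f|\cZ_s)=0$, and $\cZ_1$ is generated by the eigenfunctions. The next lemma is the usual induction of \cite{Be,Lei}; see \cite{BFM} for fields.

\begin{lemma}\label{Lemma_PET}
Let $P_0,\dots,P_k\in\bK[u]$, $k\ge1$, have non-constant differences. There are $s$ and $c>0$ such that, in every ergodic system and for $|f_j|\le1$,
\[
\Big|\Av_u\int\prod_jT_{P_j(u)}f_j\,d\mu\Big|\le\min_j\HK{f_j}_s^c .
\]
\end{lemma}
\begin{proof}
Subtract from all the polynomials a $P_j$ with $\deg(P_0-P_j)$ maximal. It then suffices to bound the $L^2$-norm $A$ of a weak mean $\Av_u\prod_QT_{Q(u)}f_Q$, where the $Q$ and their differences are non-constant, and $f_0$ is attached to a polynomial $Q_0$ of maximal degree. In degree one, the usual van der Corput induction gives $A\le\HK{f_0}_s$, because dilations preserve the mean.

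Otherwise choose $Q_*$ of least degree, with a leading term different from that of $Q_0$ if possible, and take $Q_*=Q_0$ if not. Van der Corput's inequality gives $A^2\le\Av_hA_h$. Here $A_h$ is the norm associated with the non-constant polynomials among the $Q(u+h)-Q_*(u)$ and $Q(u)-Q_*(u)$, where those with constant difference are merged. For all but finitely many $h$, the polynomial $Q_0(u+h)-Q_*(u)$ has maximal degree and is not merged. The number of distinct leading terms drops in degree $\deg Q_*$ and is unchanged in higher degrees, while the family at most doubles in size. So we reach degree one in a bounded number of steps.
\end{proof}

\begin{lemma}\label{Lemma_Adelic}
Let $X=\cZ_s$ be ergodic. There is an $L^2$-dense set of bounded functions $f$ such that, for every $x$, one has $f(T_ux)=F(g(u)G(\bQ))$ for some unipotent $G$, some $F\in C(N_G)$ and some polynomial map $g:\bK\to G(\bA)$.
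\end{lemma}
\begin{proof}
We use four results on nilspaces. The system $X$ is a compact $s$-step nilspace on which $\bK$ acts by translations \cite[Theorem 5.11]{CS}. Such a nilspace is an inverse limit of nilspaces of finite rank \cite[Theorem 4]{ACS}. Each of these is the image of a filtered nilmanifold $G/\Gamma$, possibly disconnected, under a continuous fibration \cite[Theorem 1.4]{CGS2}. Morphisms from $\bZ^r$ lift through fibrations \cite[Appendix A]{CGS1}.

Let $f$ be a continuous function on a factor of finite rank, and let $F_0$ be its lift to $G/\Gamma$. The map $u\mapsto T_ux$ is a morphism. So on every finitely generated subgroup $\Delta\cong\bZ^r$ of $\bK$,
\[
f(T_ux)=F_0(g_\Delta(u)\Gamma),\qquad g_\Delta(u)=\prod_{|\alpha|\le s}g_\alpha^{\binom u\alpha}\quad\text{for some } g_\alpha\in G.
\]

We first pass to a connected group. The subgroup $G^\circ\Gamma$ has finite index. Apply the last formula to $q^{-1}\Delta$, with $q$ sufficiently divisible, and restrict to $\Delta$. We get $g_\Delta(u)=a\prod(h_\alpha\gamma_\alpha)^{n_\alpha(u)}$, with $a$ in a fixed finite set, $h_\alpha\in G^\circ$, $\gamma_\alpha\in\Gamma$, and integer-valued polynomials $n_\alpha$ of degree at most $s$. Dividing on the left by $a$ and on the right by $\prod\gamma_\alpha^{n_\alpha(u)}$ leaves a polynomial map into $G^\circ$, of degree bounded independently of $\Delta$. Lift it to the universal cover. Along a suitable exhaustion of $\bK$ by groups $\Delta$, the element $a$ is constant. We may thus assume that $G$ is the group of real points of a unipotent $\bQ$-group, with $\Gamma<G(\bQ)$, and that the $\log g_\Delta$ are polynomials of bounded degree.

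By strong approximation there is a continuous map $N_G\to G(\bR)/\Gamma$ that sends $gG(\bQ)$ to $g\Gamma$ for $g\in G(\bR)$. Let $F$ be the pull-back of $F_0$. Exhaust $\bK$ by finite-dimensional $\bQ$-spaces $W_1\subset W_2\subset\cdots$. Along a subsequence, the classes of the $g_\Delta$ converge in each of the compact spaces $N_{\bG_{W_i}}$. The restrictions $\bG_{W_{i+1}}(\bQ)\to\bG_{W_i}(\bQ)$ are onto, so the limits have compatible representatives. These define $g$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_Limit}}
By ergodic decomposition and dominated convergence, we may assume that $X$ is ergodic. In case (i), we merge factors so that the $P_j$ have non-constant differences, and put $p_j=P_j\circ p$. We may assume that at least two factors remain. In case (ii), put $p_0=0$. In both cases the differences $p_i-p_j$ have positive degree. For every ergodic system define a joining $\lambda$ on $X^{k+1}$ by
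\[
\lambda(f_0\otimes\dots\otimes f_k)=\Av_t\int\prod_jT_{p_j(t)}f_j\,d\mu .
\]
Let $\lambda'$ be the corresponding joining for the $P_j$ in case (i), and let $\lambda'=\mu^{\otimes(k+1)}$ in case (ii). There is $s$ with the following two properties.
\begin{itemize}
\item[(a)] If $\E(f_i|\cZ_s)=0$ for some $i$, then $F=\bigotimes f_j$ is orthogonal in $L^2(\lambda')$ to the functions invariant under the diagonal action.
\item[(b)] If $X=\cZ_s$, then $\lambda=\lambda'$, and this measure does not depend on the ultrafilter.
\end{itemize}
In case (i), the projection in (a) has squared norm $\Av_h\lambda'(\bigotimes\bar f_jT_hf_j)$, which vanishes by Lemma \ref{Lemma_PET}. For (b), take the $f_j$ as in Lemma \ref{Lemma_Adelic}. For each $x$, the function $u\mapsto\prod f_j(T_{P_j(u)}x)$ comes from a polynomial orbit in a product of adelic nilmanifolds. Apply Theorem \ref{Thm_Equi} to $p(t)$ and to $t$, and integrate in $x$.

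In case (ii) take $s=1$, for which (a) is standard. For (b), let the $f_j$ be eigenfunctions with eigenvalues $\xi_j$, and write $p_j=\sum_m c_{jm}t^m$. The dual of $\bK$ is a $\bK$-vector space. By linear independence, the characters $\prod_{j\geq1}\xi_j(c_{jm}\,\cdot)$ with $m>0$ are all trivial only if $\xi_1,\dots,\xi_k$ are trivial. So (b) follows from \eqref{Kloost}.

Next we climb the distal tower, by comparing joinings with the same projection as in \cite{Fu}. Suppose that $\lambda=\lambda'$ for $Y$, and let $X$ be an ergodic extension of $Y$ by a compact group $U$. The group $U^{k+1}$ commutes with the diagonal action, and averaging over it produces functions on $Y^{k+1}$. Hence the ergodic averages $A_N$ of the diagonal action satisfy
\[
\int_{U^{k+1}}|\lambda(F\circ\gamma)|^2\,d\gamma\le\int\|A_N(F\circ\gamma)\|_{L^2(\lambda)}^2\,d\gamma=\int\|A_N(F\circ\gamma)\|^2_{L^2(\lambda')}\,d\gamma .
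\]
If $F$ is as in (a), then so is every $F\circ\gamma$, and the right side tends to zero. By continuity in $\gamma$, we get $\lambda(F)=0$. So both joinings are determined by their projections to $\cZ_s^{k+1}$, and $\lambda=\lambda'$ for $X$ by (b).

The equality passes to factors and to inverse limits. Every ergodic isometric extension is a factor of an ergodic compact group extension \cite{Z}. By transfinite induction, $\lambda=\lambda'$ for all ergodic distal systems. Finally, for a general ergodic system, each $f_j$ may be replaced by its conditional expectation on the maximal distal factor. This follows from Theorem \ref{Thm_WM} for $\lambda$, and from (a) for $\lambda'$. Hence $\lambda=\lambda'$. By (a) and (b), this measure does not depend on the ultrafilter, so the limits exist. \qed

\subsection{Proofs of Theorem \ref{Thm_Sz} and Corollary \ref{Cor_Z}}
Replacing $t$ by $1/t$ if necessary, we may assume that $p$ has positive degree. Let $A$ have positive measure in some system, and put
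\[
I(u)=\mu\big(A\cap T_{-P_1(u)}A\cap\dots\cap T_{-P_k(u)}A\big).
\]
Apply the finitary multidimensional polynomial Szemer\'edi theorem \cite{BL} to the commuting transformations given by the monomials of the $P_j$, evaluated at $u$. It gives $L$ and $c>0$, independent of $u$, such that $\sum_{n=1}^LI(nu)\ge c$. Dilations preserve the mean, so $\Av_uI(u)\ge c/L$. By Theorem \ref{Thm_Limit},
\begin{equation}\label{Pos}
\Av_tI(p(t))>0 .
\end{equation}
Furstenberg's correspondence principle now yields Theorem \ref{Thm_Sz}.

Suppose that Corollary \ref{Cor_Z} fails for $M=N!$, for every $N$. We obtain stationary random subsets of $M^{-1}\bZ$, of intensity at least $\delta$, which contain no $(k+1)$-term progression with difference $(a+b)/M$, where $ab=M^2$. Place independent copies on the cosets of $M^{-1}\bZ$ in $\bQ$, and take a weak limit as $N\to\infty$. For fixed $t\in\bQ^*$, the numbers $a=Mt$ and $b=M/t$ are eventually integers. So the limit contains no such progression with difference $t+1/t$, for any $t$. This contradicts \eqref{Pos}. \qed

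\appendix
\section{Valuations from realizations}\label{App}

The following result belongs to the circle of ideas of Bieri--Groves \cite{BiG} and Brookes--Groves \cite{BrG}. We give a direct proof, in the notation of Definition \ref{Def_Real}.

\begin{theorem}\label{Thm_Elim}
Suppose that $\cV$ has a realization in which a direct summand $\cL_1$ of $\cL$ is a free set. Then every homomorphism $\theta_1:\cL_1\to\bR$ extends to a homomorphism $\theta:\cL\to\bR$ such that, for each $v\in\cV$, the maximum of $\theta(v_0),\dots,\theta(v_k)$ is attained at least twice.
\end{theorem}

\subsection{Reduction to a field of coefficients}
Let $\Pi_0=\ker\pi$, and extend $m$ additively to $\bZ[\Pi]$. For $w\in\cL$, consider the proper ideal
\[
\fa_w=\{r\in\bZ[\Pi_0]:m(rg)=0\text{ for all }g\in\pi^{-1}(w)\}.
\]
If one term of $\sum_jm(rgg_{v,j})=0$ vanishes, then all of them do, since the other $k$ points form a free set. Hence $\fa=\fa_w$ does not depend on $w$. The group $\Pi$ is finitely generated and nilpotent, so $\Pi_0$ is finitely generated, and $R=\bZ[\Pi_0]/\fa$ is a non-zero commutative Noetherian ring.

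Let $A=R\otimes_{\bZ[\Pi_0]}\bZ[\Pi]$, let $A_1\subset A$ be the span of $\pi^{-1}(\cL_1)$, and let $J$ be the left ideal generated by the elements $\sum_jg_{v,j}$. The map $m$ descends to $A$ and vanishes on $J$. If $a\in A_1\cap J$, then $m(ha)=0$ for all $h\in\Pi_0$. Since $\cL_1$ is a free set, the definition of $\fa$ gives $a=0$. So $A_1\cap J=0$.

Localize at a minimal prime $\fp$ of $R$, after which $\fp$ is nilpotent. Denote reduction modulo $\fp$ by a bar. Then $\bar A$ and $\bar A_1$ are twisted group algebras of free abelian groups over a field, and hence are Ore domains. We claim that
\begin{equation}\label{NonTorsion}
\bar A_1\cap\bar J=0 .
\end{equation}
Otherwise the class of $1$ in $\bar A/\bar J$ is $\bar A_1$-torsion. Since $\Pi$ normalizes $\bar A_1$, the Ore condition shows that the whole module is torsion. So is each quotient $\fp^i(A/J)/\fp^{i+1}(A/J)$. As $\fp$ is nilpotent, $J$ then contains a product of elements of $A_1$ with non-zero reductions. Such a product is non-zero, a contradiction.

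\subsection{Proof of Theorem \ref{Thm_Elim}}
From now on we use only \eqref{NonTorsion}. Enlarge $\cL_1$ to a maximal direct summand with this property, and extend $\theta_1$ to it arbitrarily. Write $\cL=\cL_1\oplus\bZ^r$, and let $y_1,\dots,y_r\in\Pi$ lift the standard basis of $\bZ^r$.

Define the degree of an element of $\bar A_1$ as the maximum of $\theta_1$ on its support, with $\deg0=-\infty$. The degree is invariant under conjugation by $\Pi$. It extends to the division ring of fractions $\mathbb D$ of $\bar A_1$, where
\[
\deg(ab)=\deg a+\deg b,\qquad\deg(a+b)\le\max(\deg a,\deg b).
\]
By \eqref{NonTorsion}, the class of $1$ is non-zero in $\mathbb D\otimes_{\bar A_1}\bar A/\bar J$. So there is an $\bar A_1$-linear map $\ell:\bar A/\bar J\to\mathbb D$ with $\ell(1)=1$. Put $\phi(\pi(g))=\deg\ell(g)$ for $g\in\Pi$. This is well defined, $\phi(0)=0$, and
\[
\phi(u+z)=\theta_1(u)+\phi(z)\quad\text{for $u\in\cL_1$ and $z\in\bZ^r$.}
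\]

By maximality, for each $i$ the ideal $\bar J$ contains an element $\sum_{n=0}^{n_i}a_ny_i^n$ with $a_n\in\bar A_1$, $n_i\ge1$ and $a_0,a_{n_i}\ne0$. Multiplying on the left by $g\in\Pi$ gives
\[
\sum_{n=0}^{n_i}(ga_ng^{-1})\,\ell(gy_i^n)=0 .
\]
The degrees of the coefficients do not depend on $g$. Hence the maximum of $\phi$ over a box in $\bZ^r$ with sides $n_1,\dots,n_r$ increases by at most a constant when the box is moved by one step. It follows that $\phi(z)\le c(1+|z|)$ for some $c$.

For $0<\eps<1$, let $z_\eps\in\bZ^r$ maximize $\phi(z)-\eps|z|^2$. Then $\eps|z_\eps|^2\le c(1+|z_\eps|)$, so $2\eps z_\eps$ converges to some $\theta_2\in\bR^r$ along a sequence $\eps\to0$. Put $\theta(u+z)=\theta_1(u)+\langle\theta_2,z\rangle$. By the choice of $z_\eps$, for every fixed $w\in\cL$,
\[
\phi(z_\eps+w)\le\phi(z_\eps)+\theta(w)+o(1).
\]
Suppose that for some $v\in\cV$ the maximum of $\theta(v_j)$ is attained only at $j=i$. Choose $g$ with $\pi(gg_{v,i})=z_\eps$. For small $\eps$, the $i$th term in $\sum_j\ell(gg_{v,j})=0$ has strictly larger degree than all the others, which is impossible. \qed

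\end{document}
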